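\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\bU}{{\mathbb U}}

\title{Optimal Rate of Convergence to the Stationary Solution for a Hyperbolic
Free Boundary Problem Modeling Tumor Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact rate at which radial solutions of the tumor model of
Pettet et al, with proliferating and quiescent cells, approach the stationary
solution. Cui ({\em SIAM J. Math. Anal.}, 2008) proved that small perturbations
decay at some exponential rate. We show that perturbations of any size are
$O((1+t)^je^{-\mu_*t})$, and that neither $\mu_*$ nor $j$ can be improved. Here
$\mu_*$ is the least of three numbers: the relaxation rates of the cell mixture
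at the surface and at the center, and the root of a scalar characteristic
equation. The integer $j$ counts coincidences among them. We also find the
leading term of the radius. The usual condition $K_B'+K_D'>0$ on the birth and
death rates is replaced by a weaker one, which holds for all linear rates. The
proof uses barriers made from the stationary solution and a renewal equation.

\medskip
{\bf Keywords and phrases}: Free boundary problem; hyperbolic equations; tumor
growth; optimal decay rate; renewal equation.

\medskip
{\bf AMS subject classification:} 35B40, 35R35, 35Q92.
\end{abstract}

\section{Introduction}

A tumor spheroid with a constant supply of nutrient is expected to settle into a
dormant state. For radial free boundary models with a single species of cells
this is well understood, see, e.g., \cite{FriRei}. With several species the
composition of the tissue is transported by a velocity which itself depends on
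the composition, and the long-time behavior is harder to describe.

We consider the following model of Pettet {\em et al} \cite{Pettet}, posed in
the ball $\Omega(t)=\{r=|x|<R(t)\}\subset{\mathbb R}^3$:
\begin{gather}
\nabla^2c=F(c)\quad\mbox{in }\Omega(t),\qquad c=1\quad\mbox{on }\partial\Omega(t),
\label{m1}\\
p_t+\nabla\cdot(\vec up)=[K_B(c)-K_Q(c)]p+K_P(c)q\quad\mbox{in }\Omega(t),\label{m2}\\
q_t+\nabla\cdot(\vec uq)=K_Q(c)p-[K_D(c)+K_P(c)]q\quad\mbox{in }\Omega(t),\label{m3}\\
p+q=1\quad\mbox{in }\Omega(t),\qquad R'(t)=u(R(t),t).\label{m4}
\end{gather}
The unknowns are the nutrient concentration $c$, the densities $p,q\ge0$ of
proliferating and quiescent cells, the velocity $\vec u=u(r,t)x/r$ and the radius
$R$. All solutions are radial, and the nutrient supply and the total density are
normalized to $1$. The function $F$ is the consumption rate, $K_B$ and $K_D$ are
the birth and death rates, and $K_P$ and $K_Q$ are the rates of transfer into the
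proliferating and the quiescent state. We always assume that
\begin{gather}
F,K_B,K_D,K_P,K_Q\in C^2[0,1],\qquad F(0)=0,\qquad F'>0,\label{h1}\\
K_B',K_P'>0,\quad K_D',K_Q'<0,\quad K_B(0)=K_P(0)=K_D(1)=K_Q(1)=0.\label{h2}
\end{gather}
The standard example is given by the linear rates
\begin{equation}\label{linear}
K_B=k_Bc,\quad K_D=k_D(1-c),\quad K_P=k_Pc,\quad K_Q=k_Q(1-c).
\end{equation}

Global well-posedness is due to Cui and Friedman \cite{CuiFri1}. The work on the
stationary solution uses the further condition
\begin{equation}\label{old}
K_B'(c)+K_D'(c)>0\quad\mbox{for }0\le c\le1 .
\end{equation}
Its existence and uniqueness were obtained in \cite{CuiFri2}. Chen, Cui and
Friedman \cite{CCF} proved its linear stability, and showed that $R(t)$ tends to
the stationary radius if $\int_T^{T+1}|R'|\,dt\to0$. To state the nonlinear
result, let $p_*$ and $R_*$ be the stationary density and radius, and put
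\begin{align*}
N_0(t)&=|R(t)-R_*|+\max_{0\le\rho\le1}|p(\rho R(t),t)-p_*(\rho R_*)|,\\
N_1(t)&=N_0(t)+\sup_{0<\rho<1}\rho(1-\rho)
\big|\partial_\rho[p(\rho R(t),t)-p_*(\rho R_*)]\big| .
\end{align*}
For analytic rates satisfying \eqref{old}, Cui \cite[Theorem 1.1]{Cui1} found
$\mu,\eps,K>0$ such that
\begin{equation}\label{cui}
N_1(0)<\eps\quad\Longrightarrow\quad N_1(t)\le K\eps e^{-\mu t}\quad\mbox{for }t\ge0,
\end{equation}
and he conjectured that the stability is global. In \cite{Cui2} he extended the
local result to a parabolic nutrient equation with a small time constant. These
theorems do not identify the admissible exponents $\mu$.

In this paper we determine those exponents exactly, for initial data of any size
and under a weaker condition than \eqref{old}. Let $K_M=K_B+K_D$, $K_N=K_P+K_Q$,
and
\begin{gather*}
f(c,p)=K_P(c)+[K_M(c)-K_N(c)]p-K_M(c)p^2,\\
g(c,p)=K_M(c)p-K_D(c).
\end{gather*}
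Our condition is
\begin{equation}\label{H}
f_c(c,p)>0\quad\mbox{at every }(c,p)\in[0,1]^2\mbox{ with }f(c,p)\le0 .
\end{equation}
It holds whenever $(K_B+K_D+K_P)/K_Q$ is nondecreasing on $[0,1)$, see Lemma 2.3.
Thus it follows from \eqref{old}, and it holds for \eqref{linear} with {\em all}
positive $k_B,k_D,k_P,k_Q$.

In Section 3 we construct a stationary solution under \eqref{H}. Let $c_c$ be its
nutrient concentration at the center. Three positive numbers govern the decay.
The first two are the rates at which the cell mixture relaxes at the surface and
at the center:
\[
d_s=K_B(1)+K_P(1),\qquad d_c=\sqrt{(K_M-K_N)^2+4K_MK_P}\;\Big|_{c=c_c}.
\]
The third, $\lambda$, is the unique zero of the strictly decreasing function
$\Delta$ in \eqref{Delta}, which is obtained by solving a linear system of two
ordinary differential equations. Let
\[
\mu_*=\min\{\lambda,d_s,d_c\},\qquad E(t)=(1+t)^je^{-\mu_*t},
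\]
where $j+1$ is the number of entries of $(\lambda,d_s,d_c)$ equal to $\mu_*$.
Let also $\mu_1=\min\{\lambda,d_s\}$, and put $E_1(t)=e^{-\mu_1t}$ if
$\lambda\ne d_s$ and $E_1(t)=(1+t)e^{-\mu_1t}$ if $\lambda=d_s$. Our main result
reads as follows.
\medskip

{\bf Theorem 1.1}\ \ {\em Assume \eqref{h1}, \eqref{h2} and \eqref{H}. Then the
problem \eqref{m1}--\eqref{m4} has exactly one stationary solution, and the
following assertions hold.

$(1)$ For every $L>1$ there is $K>0$ such that every solution with continuous
initial density $0\le p_0\le1$ and initial radius $L^{-1}\le R_0\le L$ satisfies
\[
N_0(t)\le KN_0(0)E(t)\quad\mbox{for }t\ge0 .
\]
If $p_0$ is of class $C^1$ in $0<r<R_0$, then also $N_1(t)\le KN_1(0)E(t)$.

$(2)$ For every such solution there is a real number $A$ such that
\[
R(t)=R_*+(A+o(1))E_1(t)\quad\mbox{as }t\to\infty .
\]
There are solutions with $A\ne0$ and arbitrarily small $N_1(0)$.

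$(3)$ The rate in $(1)$ is optimal: there are solutions with arbitrarily small
$N_1(0)$ for which $\liminf_{t\to\infty}N_0(t)/E(t)>0$.}
\medskip

Hence \eqref{cui} holds with a given $\mu>0$ if and only if either $\mu<\mu_*$,
or $\mu=\mu_*$ and $j=0$. Under \eqref{old} we have $\lambda<d_s$, so that
$\mu_*=\min\{\lambda,d_c\}$ and $R(t)=R_*+(A+o(1))e^{-\lambda t}$. Both
$\lambda<d_c$ and $d_c<\lambda$ occur, already for linear rates; see the examples
in Section 7. In the second case the radius settles faster than the density can
be guaranteed to.

It is stated in the introduction of \cite{Cui3} that for the rates
\eqref{linear} the condition $k_B>k_D$ is needed for a stationary solution to
exist. Theorem 1.1 shows that it is needed neither for existence nor for radial
stability. We do not know whether \eqref{H} can also be omitted for general
nonlinear rates.

Our method is to locate a cell by the volume of tissue lying outside it. At a
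fixed value of this coordinate a larger tumor provides more nutrient, and this
allows us to compare any solution with dilated multiples of the stationary one.
The comparison gives some exponential decay. The same monotonicity reduces the
linearized problem to a renewal equation with a positive kernel, which gives
$\lambda$. The numbers $d_s$ and $d_c$ enter through estimates along
characteristics. Several ingredients come from earlier work. Maximum norms with
a weight that is singular at the center were used in \cite{CCF}, and the idea of
removing the weight afterwards by localizing near the center is from
\cite{Cui1}. The elliptic comparison in Lemma 2.1 is contained in
\cite[Lemma 3.3]{Cui3}, and the substitution \eqref{psi} is a variant of one in
\cite[Section 2]{Cui3}.

Section 2 reduces the problem to a fixed interval, and Section 3 treats the
stationary solution. Section 4 contains the comparison argument and Section 5 the
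estimates along characteristics. The linearized problem is studied in Section 6.
In Section 7 we prove Theorem 1.1 and give two examples.

The letters $C$ and $\delta$ denote positive constants which depend only on the
functions in \eqref{h1} and on $L$, and may change from line to line. We write
$a\asymp b$ if $C^{-1}b\le a\le Cb$.

\section{Reduction of the problem}

By \eqref{m2}--\eqref{m4} we have $\nabla\cdot\vec u=g(c,p)$ and
$p_t+up_r=f(c,p)$. We set
\[
\rho=r/R,\qquad y=1-\rho^3,\qquad z=3\log R .
\]
Thus {\em $y=0$ is the surface and $y=1$ is the center}. The solution of
\eqref{m1} is a function $c(y,z)$, and from now on densities are regarded as
functions of $y$. The problem becomes
\begin{equation}\label{red}
p_t+vp_y=f(c,p),\qquad z'=\int_0^1g\,dy,\qquad v=\int_0^yg\,d\tilde y-y\int_0^1g\,d\tilde y,
\end{equation}
where $c=c(y,z(t))$ and $g=g(c,p)$. The first equation is understood along the
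characteristics $y'=v(y,t)$, among which are $y=0$ and $y=1$. Along a
characteristic the quantity $s=R^3-r^3=ye^z$ satisfies
\begin{equation}\label{vol}
s'=\int_0^sg\,d\tilde s .
\end{equation}
Note also that $\rho(1-\rho)|p_\rho|\asymp y(1-y)|p_y|$.
\medskip

{\bf Lemma 2.1}\ \ {\em We have $0<c\le1$. Locally uniformly in $z$,
\begin{equation}\label{cest}
-c_y\asymp(1-y)^{-1/3},\quad|c_{yz}|\le C(1-y)^{-1/3},\quad-c_z\asymp y,\quad|c_{zz}|\le Cy .
\end{equation}
The function $\Gamma=c_z-yc_y$ satisfies
\begin{equation}\label{Gam}
\tfrac13y|c_y|\le\Gamma\le y|c_y| ,
\end{equation}
so that $c(se^{-z},z)$ is nondecreasing in $z$ for fixed $s$. Moreover, $c\to1$
uniformly as $z\to-\infty$, and $c\to0$ locally uniformly in $0<y\le1$ as
$z\to\infty$.}
\medskip

{\em Proof}:\ \ Write $c(y,z)=\sigma(\rho,z)$, so that
$\nabla^2\sigma=R^2F(\sigma)$ in the unit ball and $\sigma=1$ on its boundary. By
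the maximum principle and the implicit function theorem, this problem has a
unique solution with $0<\sigma\le1$, and it is of class $C^2$ in $z$. We have
\[
Q:=\frac{\sigma_\rho}\rho=R^2\int_0^1F(\sigma(\rho\xi,z))\xi^2d\xi,\qquad c_y=-\frac Q{3\rho}.
\]
Since $c(0,z)=1$, this gives \eqref{cest} except for the lower bound of $-c_z$.
That bound follows from the strong maximum principle and Hopf's lemma, because
$(\nabla^2-R^2F'(\sigma))\sigma_z=\frac23R^2F(\sigma)>0$.

The function $Q$ is nondecreasing in $\rho$, and direct computation shows that
\[
(\nabla^2-R^2F'(\sigma))Q=-2Q_\rho/\rho\le0,\qquad
(\nabla^2-R^2F'(\sigma))(\rho\sigma_\rho-3\sigma_z)=0 .
\]
The two functions agree at $\rho=1$. Hence $Q\ge\rho\sigma_\rho-3\sigma_z$, that
is, $c_z\ge(\rho-\rho^3)c_y$. Therefore $\Gamma\ge(1-\rho)|c_y|\ge y|c_y|/3$. The
upper bound in \eqref{Gam} says that $c_z\le0$. Finally, the two limits follow by
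comparison with the solutions $\sinh(kR\rho)/(\rho\sinh kR)$ for $k^2=\max F'$
and $k^2=\min F'$. $\quad\Box$
\medskip

{\bf Lemma 2.2}\ \ {\em For every continuous $p_0$ with $0\le p_0\le1$ and every
$z(0)$, the system \eqref{red} has a unique global solution. It satisfies
$0\le p\le1$ and depends continuously on the data. If $p_0\in C^1(0,1)$, then $p$
is of class $C^1$ for $0<y<1$.}
\medskip

{\em Proof}:\ \ Label the characteristics by their initial position $\xi\in[0,1]$
and let $J=\partial s/\partial\xi$. Then \eqref{red} is equivalent to
$\partial_t\log J=g(\sigma,p)$, $\partial_tp=f(\sigma,p)$, where $\sigma$ is
evaluated at
\[
\rho=\Big(\int_\xi^1J\Big/\int_0^1J\Big)^{1/3},\qquad z=\log\int_0^1J .
\]
This is a differential equation for $(\log J,p)$ in $C[0,1]^2$ with a locally
Lipschitz right-hand side. Since $f(c,0)\ge0\ge f(c,1)$, we have $0\le p\le1$, so
$g$ is bounded and the solution is global. The function $\sigma(\rho,z)$ is $C^1$
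in $\xi\in(0,1)$, and $\xi\mapsto y$ is a $C^1$ diffeomorphism. The last
assertion follows by differentiating the scalar equation for $p$ with respect to
$\xi$. $\quad\Box$
\medskip

{\bf Lemma 2.3}\ \ {\em $(1)$ If $(K_M+K_P)/K_Q$ is nondecreasing on $[0,1)$, then
\eqref{H} holds.

$(2)$ Under \eqref{H} there is $m_0>0$ such that, for $c,\bar c,p\in[0,1]$ with
$f(\bar c,p)\le0$,
\[
{\rm sgn}(c-\bar c)\,[f(c,p)-f(\bar c,p)]\ge\min\{|f(\bar c,p)|,\,m_0|c-\bar c|\}.
\]}

{\em Proof}:\ \ (1) We have $f_c(c,1)=-K_Q'(c)>0$, and $f(1,p)>0$ for $p<1$. For
$c<1$ and $p<1$,
\[
\partial_c\frac f{K_Q}=(1-p)\Big[(1-p)\Big(\frac{K_P}{K_Q}\Big)'
+p\Big(\frac{K_M+K_P}{K_Q}\Big)'\Big]>0 .
\]
Thus $K_Qf_c>K_Q'f$, and the right-hand side is nonnegative where $f\le0$.

(2) Let $m_0$ be the minimum of $f_c$ on the compact set $\{f\le0\}$. By
\eqref{H}, the set of $c$ with $f(c,p)\le0$ is an interval containing
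$[0,\bar c]$. On it $f_c\ge m_0$, and to the right of it $f>0$. $\quad\Box$

\section{The stationary solution}

From now on we assume \eqref{h1}, \eqref{h2} and \eqref{H}. For a stationary
solution $(p_*,z_*)$ we write
\[
c_*(y)=c(y,z_*),\quad w(y)=\int_0^yg(c_*,p_*)\,d\tilde y,\quad h=-p_*',\quad a=f_p(c_*,p_*).
\]
The symbols $f_c^*,g_c^*,g_p^*$ denote partial derivatives evaluated at
$(c_*,p_*)$. The stationary equations are $w(1)=0$ and $wh=-f(c_*,p_*)$.
Differentiating the latter we get
\begin{equation}\label{heq}
(wh)'=ah-f_c^*c_*' .
\end{equation}
Note that $g_c=K_B'p-K_D'(1-p)$ and $g_p=K_M$ are positive on $[0,1]^2$.
\medskip

{\bf Lemma 3.1}\ \ {\em There is a stationary solution with
$p_*\in C[0,1]\cap C^1[0,1)$ and the following properties.

$(1)$ $p_*(0)=1$, $p_c:=p_*(1)>0$, and $h>0$ on $[0,1)$. In particular
$f_c^*\ge m_0$.

$(2)$ $w\asymp y(1-y)$, $b_s:=w'(0)=K_B(1)$, and $b_c:=-w'(1)>0$.

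$(3)$ Fix $0<\gamma<\min\{2/3,d_c/b_c\}$. Then $h\le C(1-y)^{\gamma-1}$, and
\begin{equation}\label{interp}
|a+d_s(1-y)+d_cy|+\Big|\frac wy-b_s(1-y)\Big|+\Big|\frac w{1-y}-b_cy\Big|\le Cy(1-y)^\gamma .
\end{equation}}

{\em Proof}:\ \ We shoot in the parameter $z$. Consider
\[
\frac{dy}{d\tau}=w,\qquad\frac{dw}{d\tau}=g(c(y,z),p)\,w,\qquad\frac{dp}{d\tau}=f(c(y,z),p).
\]
With $\omega=w/y$, the first two equations read $dy/d\tau=\omega y$ and
$d\omega/d\tau=\omega(g-\omega)$. Extend the right-hand sides in a $C^1$ manner
to $y<0$. Then $(y,\omega,p)=(0,b_s,1)$ is a hyperbolic equilibrium with
eigenvalues $b_s,-b_s,-d_s$. Its unstable manifold is a $C^1$ graph over $y$,
depends continuously on $z$, and has
\[
\frac{dp}{dy}\Big|_{y=0}=\frac{f_c(1,1)c_y(0,z)}{b_s+d_s}<0 .
\]
We follow the branch $y>0$ as long as $y<1$. On it $w>0$, $0\le p\le1$, and
initially $f<0$. At a first zero of $f$ we would have $df/d\tau=f_cc_yw<0$ by
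\eqref{H}, which is impossible. So $f<0$ throughout, and $p$, $c$ and $g$ are
strictly decreasing.

Let $Z_+$ be the set of $z$ for which $y$ reaches $1$ at a finite $\tau$, and
$Z_-$ the set for which $\sup y<1$. These sets are disjoint. Since $dw/dy=g$, we
have $z\in Z_+$ if and only if $w>(1-y)\max_{[0,1]^2}|g|$ at some point of the
orbit with $y<1$. Since $g$ decreases, we have $z\in Z_-$ if and only if $g<0$
and $y+w/|g|<1$ at some point of the orbit. Hence both sets are open.

If $-z$ is large, then $c$ is close to $1$, so that $f(c,\frac12)>0$ and
$g(c,\frac12)>0$. Then $p>\frac12$ and $g>0$ on the orbit, and $z\in Z_+$. Next,
\[
\frac d{dy}[(1+p)w]=f+(1+p)g .
\]
At $c=0$ the right-hand side equals $-K_Q(0)p-K_D(0)(1-p)$, so for small $c$ it
is at most $-k$ for some $k>0$. Choose $y_0>0$ with $y_0+2b_sy_0/k<1$. If $z$ is
large, then $c$ is small for $y\ge y_0$. Using $w\le b_sy$ we get
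$0<(1+p)w\le2b_sy_0-k(y-y_0)$ for $y\ge y_0$, and so $z\in Z_-$.

It follows that some $z_*$ lies in neither set. On its orbit $y\to1$ as
$\tau\to\infty$, so $w$ is integrable in $\tau$. Hence $g$ decreases to a negative
limit $-b_c$, and $w\to0$. As a function of $y$, $w$ is concave, and we obtain a
stationary solution satisfying (2). The limit $p_c$ of $p$ satisfies
$f(c_c,p_c)=0$, where $c_c=c_*(1)>0$. The quadratic $f(c_c,\cdot)$ has one
positive and one negative root. Thus $p_c>0$ and $a(1)=-d_c$. Also $a(0)=-d_s$.

By \eqref{heq} and \eqref{cest}, the function $wh(1-y)^{-\gamma}$ satisfies a
linear equation in $\tau$ with a bounded source and a coefficient tending to
$-d_c+\gamma b_c<0$. It is therefore bounded, which gives the bound for $h$.
Consequently $p_*$, $c_*$, $a$ and $w'$ differ from their values at $y=0$ by
$O(y)$, and from their values at $y=1$ by $O((1-y)^\gamma)$. This yields
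\eqref{interp}. $\quad\Box$
\medskip

We fix this stationary solution, the number $\gamma$, and a number
$\theta\in(1-\gamma,1)$. Then
\begin{equation}\label{theta}
\theta>\tfrac13,\qquad\lim_{y\to1}(1-y)^\theta h(y)=0,\qquad d_c+\theta b_c>b_c .
\end{equation}

\section{A comparison argument}

Let $(p,z)$ be a solution as in Theorem 1.1 (1). We put
\[
\varphi=p-p_*,\qquad\zeta=z-z_*,\qquad n(t)=\|\varphi(\cdot,t)\|_\infty+|\zeta(t)| .
\]

{\bf Lemma 4.1}\ \ {\em We have $n(t)\le Ce^{-\delta t}$ for $t\ge0$. In
particular, the stationary solution is unique.}
\medskip

{\em Proof}:\ \ By continuous dependence we may assume that $p_0>0$. Let
$\bar K=\max K_M$, and fix $0<k<\min\{K_P(c_c),\,p_c\min K_M\}$. Choose $L_1$,
depending only on $L$, with $|\zeta(0)|<L_1$. For a small $\eps>0$ define
$\eta_\pm(t)$ and $\alpha_\pm(t)$ by
\begin{gather*}
\eta_\pm'=k(1-\eta_\pm),\qquad\eta_+(0)=2/p_c,\qquad\eta_-(0)=0,\\
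\alpha_\pm'=\bar K(\eta_\pm-1)-\eps\alpha_\pm,\qquad\alpha_\pm(0)=\pm L_1 .
\end{gather*}
The functions $\pm(\eta_\pm-1)$ and $\pm\alpha_\pm$ are positive, decay
exponentially, and are bounded independently of $\eps$. We treat the two signs
separately and omit the subscript. Put $x=ye^{\zeta-\alpha}$. We claim that for
all $t\ge0$,
\begin{equation}\label{bar}
\pm(\zeta-\alpha)<0,\qquad\pm[p(y,t)-\eta p_*(x)]<0\quad\mbox{wherever }x\le1 .
\end{equation}

This is true at $t=0$. Suppose that it first fails at $t=t_1$. At that time the
non-strict inequalities hold. Since $ye^z=xe^{z_*+\alpha}$, Lemma 2.1 gives
\begin{equation}\label{cbar}
\pm[c(y,z)-c_*(x)]\le\pm[c(x,z_*+\alpha)-c_*(x)]\le-\eps_1|\alpha|x
\end{equation}
for $x\le1$, and therefore
\[
\pm[g(c,p)-g(c_*(x),p_*(x))]\le\bar K|\eta-1|-2\eps_2|\alpha|x .
\]
Here $\eps_1,\eps_2>0$ do not depend on $\eps$. By \eqref{vol}, along a
characteristic we have $x'=\int_0^xg\,d\tilde x-\alpha'x$. Hence
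\begin{equation}\label{xbar}
\pm[x'-w(x)]\le|\alpha|x(\eps-\eps_2x).
\end{equation}
By \eqref{cbar} and Lemma 2.3 (2),
\begin{equation}\label{fbar}
\pm[f(c,p_*(x))+h(x)w(x)]\le-\min\{h(x)w(x),\,m_0\eps_1|\alpha|x\}.
\end{equation}
We choose $\eps\le\eps_2/2$ so small that $\eps|\alpha|x\le w(x)$ and
$\eps h(x)\le m_0\eps_1$ for $x\le\frac12$. This choice depends only on $L$ and
the rates. Treating $x\le\frac12$ and $x\ge\frac12$ separately, we deduce from
\eqref{xbar} and \eqref{fbar} that at $t=t_1$,
\begin{equation}\label{key}
\pm[f(c,p_*(x))+h(x)x']\le0\quad\mbox{if }x<1,\qquad\pm x'<0\quad\mbox{if }x=1 .
\end{equation}

If $\zeta(t_1)=\alpha(t_1)$, we apply the second inequality to the characteristic
$y=1$ and get $\pm(\zeta-\alpha)'<0$, contrary to the choice of $t_1$. Suppose
next that $p=\eta p_*(x)$ at a point with $x<1$. Along the characteristic through
this point,
\[
\frac d{dt}[p-\eta p_*(x)]=\eta[f(c,p_*)+hx']+(1-\eta)[K_P(c)+\eta K_M(c)p_*^2-kp_*].
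\]
The last bracket is positive by the choice of $k$: for the upper sign because
$\eta>1$, and for the lower sign because $c\ge c_c$. So
$\pm\frac d{dt}[p-\eta p_*(x)]<0$, again a contradiction.

There remains the case of the lower sign with $p=\eta p_c$ at $x=1$. As $x'>0$,
shortly before $t_1$ this characteristic has $x<1$, and so
$p-\eta p_c\ge p-\eta p_*(x)>0$. But $f(c,p_c)\ge0$ at $t_1$ by Lemma 2.3 (2),
and the same computation gives $\frac d{dt}(p-\eta p_c)>0$ at $t_1$. This
contradiction proves \eqref{bar}.

From \eqref{bar} we get $|\zeta|\le Ce^{-\delta t}$. Since $p_*$ is H\"older
continuous, we also get $|\varphi|\le Ce^{-\delta t}$ for
$y\le e^{\alpha_--\zeta}$. In the remaining region $1-y\le Ce^{-\delta t}$, so
along characteristics $p'=f(c_c,p)+O(e^{-\delta t})$. Moreover
$(p-p_c)f(c_c,p)\le-C^{-1}(p-p_c)^2$ for $0\le p\le1$. If $t_0\ge0$ is the time at
which a characteristic last entered this region, then
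$|p-p_c|\le Ce^{-\delta t_0}$ at that time. After decreasing $\delta$ we obtain
$|p-p_c|\le Ce^{-\delta t}$, and hence $|\varphi|\le Ce^{-\delta t}$, in this
region as well. $\quad\Box$

\section{Estimates along characteristics}

We fix $\delta$ as in Lemma 4.1 with $\delta<d:=\min\{d_s,d_c\}$, and put
\[
\bar n=\sup_{t\ge0}e^{\delta t}n(t)\le C,\qquad[\phi]=\sup_{0\le y<1}(1-y)^\theta|\phi(y)| .
\]
With $G=g(c,p)-g(c_*,p_*)$ we have $v-w=(1-y)\int_0^yG-y\int_y^1G$. Hence
\begin{equation}\label{vw}
|(v-w)_y|\le Cn,\qquad
|v-w|\le Cy(1-y)\min\big\{n,\,(1-y)^{-\theta}([\varphi]+|\zeta|)\big\}.
\end{equation}
A function $\tilde a(y,t)$ is called {\em admissible} if
$\int_0^\infty\|\tilde a(\cdot,t)-a\|_\infty dt\le C$. For such a function and a
characteristic $Y(t)$ we write
$\Pi(t,\tau)=\exp\int_\tau^t\tilde a(Y(t'),t')\,dt'$.
\medskip

{\bf Lemma 5.1}\ \ {\em Let $Y$ be a characteristic in $(0,1)$. Then
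\begin{equation}\label{transit}
\int_0^\infty Y(1-Y)^{\gamma/2}dt\le C .
\end{equation}
For $0\le\tau\le t$ put $I_s=\int_\tau^t(1-Y)$ and $I_c=\int_\tau^tY$. Then
\begin{equation}\label{exact}
\Pi(t,\tau)\asymp e^{-d_sI_s-d_cI_c},\qquad\frac{Y(\tau)}{Y(t)}\asymp e^{-b_sI_s},\qquad
\frac{1-Y(t)}{1-Y(\tau)}\asymp e^{-b_cI_c}.
\end{equation}
Consequently, with $d'=\min\{d_s+b_s,d_c\}$ and $d''=\min\{d_s,d_c+\theta b_c\}$,
\begin{align}
\Pi(t,\tau)&\le Ce^{-d(t-\tau)},\label{P1}\\
Y(\tau)\Pi(t,\tau)&\le CY(t)e^{-d'(t-\tau)},\label{P2}\\
(1-Y(t))^\theta\,\Pi(t,\tau)&\le C(1-Y(\tau))^\theta e^{-d''(t-\tau)}.\label{P3}
\end{align}}

{\em Proof}:\ \ By \eqref{vw} and Lemma 3.1 (2),
\[
-\frac d{dt}(1-Y)^{\gamma/2}\ge C^{-1}Y(1-Y)^{\gamma/2}-Cn ,
\]
which gives \eqref{transit}. Further, $(\log Y)'=w/Y+O(n)$ and
$(\log(1-Y))'=-w/(1-Y)+O(n)$. We integrate these relations and $\tilde a$ over
$[\tau,t]$, using \eqref{interp} and \eqref{transit}, and obtain \eqref{exact}.
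The remaining estimates follow because $I_s+I_c=t-\tau$. $\quad\Box$
\medskip

{\bf Lemma 5.2}\ \ {\em Let $\hat p$ be a continuous solution of
$\hat p_t+v\hat p_y=f(c,\hat p)$ with values in $[0,1]$, where $v$ and $c$ belong
to the solution $(p,z)$. Put $\hat\varphi=\hat p-p_*$. Along characteristics,
\begin{equation}\label{phieq}
\frac{d\hat\varphi}{dt}=\tilde a_1\hat\varphi+S,\qquad
\frac d{dt}(p-\hat p)=\tilde a_2(p-\hat p),
\end{equation}
where $S=f(c,p_*)-f(c_*,p_*)+h(v-w)$. If $\hat p(\cdot,0)\in C^1(0,1)$, then
$l=w\hat\varphi_y$ satisfies
\begin{equation}\label{leq}
\frac{dl}{dt}=\tilde a_3l+S_1,\qquad|S_1|\le Cy(1-y)^\gamma(n+\|\hat\varphi\|_\infty).
\end{equation}
The coefficients $\tilde a_1,\tilde a_2,\tilde a_3$ are admissible.}
\medskip

{\em Proof}:\ \ Since $z$ is bounded, $K_P(c)$ has a positive lower bound. For a
small $\eps>0$ consider $\log(p+\eps)$, whose derivative along a characteristic
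is $f/(p+\eps)$. We have
\[
(p+\eps)\,\partial_p\frac f{p+\eps}=\frac{\eps f_p-K_P-K_Mp^2}{p+\eps}\le-C^{-1}.
\]
Hence $\|p-\hat p\|_\infty\le Ce^{-t/C}$, and $\hat\varphi$ decays exponentially.
The equations \eqref{phieq} hold with $\tilde a_1=f_p(c,(\hat p+p_*)/2)$ and
$\tilde a_2=f_p(c,(p+\hat p)/2)$, which are therefore admissible.

Differentiating with respect to the label of the characteristic and using
\eqref{heq}, we obtain the equation in \eqref{leq} with
\begin{gather*}
\tilde a_3=f_p(c,\hat p)+(v-w)w'/w-(v-w)_y,\\
S_1=(a-\tilde a_3)wh+w[f_c(c,\hat p)c_y-f_c^*c_*']+(v-w)(wh)'.
\end{gather*}
By \eqref{vw}, $|\tilde a_3-a|\le C(n+\|\hat\varphi\|_\infty)$. The functions $h$,
$(wh)'$, $c_y$ and $c_{yz}$ are $O((1-y)^{\gamma-1})$, and the bound for $S_1$
follows. $\quad\Box$
\medskip

To avoid differentiating $p_0$, we split $\varphi$ into two parts. Let $\hat p$
be the solution in Lemma 5.2 with $\hat p(\cdot,0)=p_*$, and set
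\[
\varphi_1=\hat p-p_*,\qquad\varphi_2=p-\hat p,\qquad
\chi(y)=\exp\int_0^y\frac{a+d_s}w\,d\tilde y .
\]
By \eqref{interp}, $\chi\asymp(1-y)^{(d_c-d_s)/b_c}$.
\medskip

{\bf Lemma 5.3}\ \ {\em We have
\begin{gather}
|\varphi_1|+w|\partial_y\varphi_1|\le C\bar n\,ye^{-\delta t},\label{phi1}\\
[\varphi_2(\cdot,t)]\le C[\varphi(\cdot,0)]e^{-d''t}.\label{phi2}
\end{gather}
Moreover, there is $A_0>0$, depending on the solution, such that locally
uniformly in $0\le y<1$,
\begin{equation}\label{philim}
\lim_{t\to\infty}e^{d_st}\varphi_2(y,t)=A_0\varphi(0,0)\chi(y).
\end{equation}}

{\em Proof}:\ \ We have $\varphi_1(\cdot,0)=0$ and $|S|\le Cyn$. Applying
\eqref{P2} first to \eqref{phieq} and then to \eqref{leq}, we get \eqref{phi1}.
If $Y(t)=y$, then $\varphi_2(y,t)=\Pi(t,0)\varphi(Y(0),0)$ with the coefficient
$\tilde a_2$, and \eqref{phi2} follows from \eqref{P3}.

Now let $y\le y_1<1$, and allow the constants to depend on $y_1$. By
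\eqref{exact}, $I_c$ is bounded and $Y(\tau)\le Ce^{-b_s(t-\tau)}$. Hence, as
$t\to\infty$, uniformly in $y$, we have $\varphi(Y(0),0)\to\varphi(0,0)$ and, by
dominated convergence,
\[
\int_0^t(\tilde a_2-a)(Y(\tau),\tau)\,d\tau\to\int_0^\infty(\tilde a_2-a)(0,\tau)\,d\tau=:\log A_0 .
\]
Finally, $|a+d_s|\le Cy$ and $v/w=1+O(n)$, so that
\[
\int_0^t(a(Y)+d_s)\,d\tau=\int_{Y(0)}^y\frac{a+d_s}w\,d\tilde y
+O\Big(\int_0^tYn\,d\tau\Big)\to\log\chi(y).
\]
These three limits give \eqref{philim}. $\quad\Box$

\section{Decay estimates for the linearized problem}

From now on $c_z$ and $\Gamma$ are evaluated at $z=z_*$. Let $X$ be the space of
continuous functions on $(0,1)$ with finite norm
\[
\|\psi\|_X=\sup_{0<y<1}y^{-1}(1-y)^\theta|\psi(y)| .
\]
We introduce
\begin{gather*}
\cL\psi=-w\psi'+a\psi+h\int_0^yg_p^*\psi,\qquad\cF\psi=\int_0^1g_p^*\psi,\\
B=f_c^*\Gamma+h\int_0^yg_c^*\Gamma,\qquad B_0=f_c^*|c_z|+h\int_0^yg_c^*|c_z|,\\
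\kappa=b_c-\int_0^1g_c^*\Gamma,\qquad\kappa_0=\int_0^1g_c^*|c_z| .
\end{gather*}
By Lemma 2.1 and \eqref{theta}, the functions $yh$, $B$, $B_0$ are positive
elements of $X$, and $B\ge C^{-1}y$. We have
$yw'-w=\int_0^y\tilde y\,(g_c^*c_*'-g_p^*h)\,d\tilde y$. Together with
\eqref{heq}, this gives
\begin{equation}\label{scale}
-\cL(yh)=B+B_0,\qquad\kappa=\cF(yh)+\kappa_0 .
\end{equation}

Equations of the form $\psi_t=\cL\psi+\cdots$ are understood along the curves
$y'=w(y)$. Solutions and sources are continuous in $(y,t)$ and bounded in $X$ on
bounded time intervals, and time integrals are taken pointwise in $y$. The
solution operator of $\psi_t=-w\psi_y+a\psi$ is positive and bounded on $X$,
locally uniformly in $t$. The integral term in $\cL$ is a bounded positive
operator on $X$. Picard iteration therefore yields a positive solution operator
$T(t)$ for $\psi_t=\cL\psi$, together with uniqueness and Duhamel's formula. The
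same applies to the system
\begin{equation}\label{lin}
\psi_t=\cL\psi+B\zeta,\qquad\zeta'=\cF\psi-\kappa\zeta ,
\end{equation}
whose solution operator on $X\times{\mathbb R}$ we denote by $\bU(t)$.
\medskip

{\bf Lemma 6.1}\ \ {\em Let $\beta=\min\{d_s+b_s,\,d_c+\theta b_c\}$. For every
$\mu<\beta$ we have $\|T(t)\|_{L(X)}\le C_\mu e^{-\mu t}$.}
\medskip

{\em Proof}:\ \ Let $\Psi=y(1-y)^{-\theta}e^{My}$ with $M>0$. Since
$\int_0^y\Psi\le Cy^2e^{My}$,
\[
-\frac{\cL\Psi}\Psi\ge Mw+\Big\{\frac wy+\frac{\theta w}{1-y}-a-Cy(1-y)^\theta h\Big\}.
\]
The expression in braces does not depend on $M$. It tends to $d_s+b_s$ as $y\to0$
and to $d_c+\theta b_c$ as $y\to1$. Hence $-\cL\Psi\ge\mu\Psi$ for large $M$. By
positivity $T(t)\Psi\le e^{-\mu t}\Psi$, and the assertion follows. $\quad\Box$
\medskip

For $\mu<\beta$ it follows that $\psi_\mu=\int_0^\infty e^{\mu t}T(t)B\,dt$ is the
unique solution in $X$ of $-\cL\psi-\mu\psi=B$. We define
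\begin{equation}\label{Delta}
\Delta(\mu)=\kappa-\mu-\cF\psi_\mu=\kappa-\mu-\int_0^\infty e^{\mu t}{\mathcal K}(t)\,dt,
\qquad{\mathcal K}(t)=\cF T(t)B .
\end{equation}
Equivalently, $\Delta(\mu)=b_c-\mu-W(1)$, where
\[
w\psi'=(a+\mu)\psi+hW+f_c^*\Gamma,\qquad W'=g_p^*\psi+g_c^*\Gamma,\qquad\psi\in X,\quad W(0)=0 .
\]
The kernel ${\mathcal K}$ does not depend on the choice of $\gamma$ and $\theta$.
\medskip

{\bf Lemma 6.2}\ \ {\em The function $\Delta$ is strictly decreasing and has a
unique zero $\lambda<\beta$. It satisfies $0<\lambda<b_c$ and
\begin{equation}\label{lower}
\lambda\ge\min\Big\{\kappa_0,\ \inf_{0<y<1}\frac{B_0}{yh}\Big\}.
\end{equation}
If \eqref{old} holds, then $\lambda<d_s$.}
\medskip

{\em Proof}:\ \ Since ${\mathcal K}\ge0$, the function $\Delta$ is continuous and
strictly decreasing. By \eqref{scale},
\begin{equation}\label{Did}
\Delta(\mu)=\kappa_0-\mu+\int_0^\infty e^{\mu t}\cF T(t)(B_0-\mu yh)\,dt .
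\end{equation}
In particular $\Delta(0)>0$. Next, we drop the integral term in $\cL$ and apply
\eqref{exact} to the stationary solution. As $B\ge C^{-1}y$, we find
$T(t)B\ge C^{-1}ye^{-(d_s+b_s)t}$ for $y\le\frac12$. Thus
${\mathcal K}(t)\ge C^{-1}e^{-(d_s+b_s)t}$.

If $\beta>b_c$, then $\Delta(b_c)<0$ because $\kappa<b_c$. If $\beta\le b_c$, then
$\beta=d_s+b_s$ by \eqref{theta}, and $\Delta(\mu)\to-\infty$ as
$\mu\uparrow\beta$. In both cases there is a zero in $(0,b_c)$. Taking
$\mu=\lambda$ in \eqref{Did} gives \eqref{lower}. Under \eqref{old} we have
$b_c<K_D(c_c)<K_M(c_c)<K_M(1)<d_s$. $\quad\Box$
\medskip

We shall use the renewal theorem \cite[Section XI.1]{Feller} in the following
form. Let ${\mathcal P}$ be a probability density on $[0,\infty)$ with finite
mean, and let $u_0$ be continuous and exponentially decaying. Then the locally
bounded solution of $u=u_0+{\mathcal P}*u$ tends to
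$\int_0^\infty u_0\,dt\big/\int_0^\infty t{\mathcal P}\,dt$ as $t\to\infty$.
\medskip

{\bf Lemma 6.3}\ \ {\em We have $\|\bU(t)\|\le Ce^{-\lambda t}$. There is a
bounded linear functional $\Lambda$ on $X\times{\mathbb R}$ such that the
solution of \eqref{lin} with initial value $V_0=(\psi_0,\zeta_0)$ satisfies
$e^{\lambda t}\zeta(t)\to\Lambda(V_0)$. If $\psi_0\ge0$ and $\zeta_0>0$, then
$\zeta(t)>0$ for all $t$ and $\Lambda(V_0)>0$.}
\medskip

{\em Proof}:\ \ We substitute
\begin{equation}\label{duh}
\psi(t)=T(t)\psi_0+\int_0^tT(t-\tau)B\,\zeta(\tau)\,d\tau
\end{equation}
into the equation for $\zeta$. Then $u=e^{\lambda t}\zeta$ satisfies
$u=u_0+{\mathcal P}*u$, where
\begin{gather*}
{\mathcal P}(t)=e^{\lambda t}\int_0^te^{-\kappa(t-\tau)}{\mathcal K}(\tau)\,d\tau,\\
u_0(t)=e^{(\lambda-\kappa)t}\zeta_0+e^{\lambda t}\int_0^te^{-\kappa(t-\tau)}\cF T(\tau)\psi_0\,d\tau .
\end{gather*}
The equation $\Delta(\lambda)=0$ shows that $\kappa>\lambda$ and
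$\int_0^\infty{\mathcal P}=1$. By Lemma 6.1 there is $\eps>0$ with
$0\le{\mathcal P}\le Ce^{-\eps t}$ and $|u_0|\le C\|V_0\|e^{-\eps t}$. The renewal
theorem gives the limit, and its formula gives the properties of $\Lambda$. If
$\psi_0\ge0$ and $\zeta_0>0$, then $u\ge u_0>0$. Comparison with the solution for
the source $e^{-\eps t}$, which converges and so is bounded, gives
$|u|\le C\|V_0\|$. The bound for $\psi$ follows from \eqref{duh}, since
$\lambda<\beta$. $\quad\Box$

\section{The proof of Theorem 1.1}

Existence and uniqueness of the stationary solution are contained in Lemmas 3.1
and 4.1. We return to the notation of Section 5, where we may take
$\delta<\mu_*$. Since $z$ is bounded, $N_0\asymp n$ and
$N_1\asymp n+\|w\varphi_y\|_\infty$. Put
\begin{equation}\label{psi}
\psi=\varphi_1+yh\zeta,\qquad V=(\psi,\zeta),\qquad m(t)=|\zeta|+\|\varphi_1\|_X+[\varphi_2].
\end{equation}
By Lemma 5.3, $m$ is bounded. Also $[\varphi]+|\zeta|\le m$,
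$V(0)=\zeta(0)(yh,1)$, and $m(0)=|\zeta(0)|+[\varphi(\cdot,0)]\le n(0)$.
\medskip

{\bf Lemma 7.1}\ \ {\em Let $H(\phi)=(h\int_0^yg_p^*\phi,\ \cF\phi)$. Then
\begin{equation}\label{V}
V(t)=\bU(t)V(0)+\int_0^t\bU(t-\tau)\big\{H(\varphi_2(\cdot,\tau))+{\mathcal R}(\tau)\big\}\,d\tau ,
\end{equation}
where $\|{\mathcal R}(t)\|_{X\times{\mathbb R}}\le C\bar ne^{-\delta t}m(t)$.
Moreover,
\begin{equation}\label{m}
m(t)\le Cm(0)E_1(t).
\end{equation}}

{\em Proof}:\ \ By Taylor's formula and \eqref{cest},
\begin{align*}
f(c,\hat p)-f(c_*,p_*)&=a\varphi_1+f_c^*c_z\zeta+f_2,&|f_2|&\le C(\varphi_1^2+y\zeta^2),\\
G&=g_p^*(\varphi_1+\varphi_2)+g_c^*c_z\zeta+g_2,&|g_2|&\le Cn|\zeta| ,
\end{align*}
where we used that $g$ is affine in $p$. We insert these relations into
$\zeta'=\int_0^1G$ and
\[
\partial_t\varphi_1+w\partial_y\varphi_1=f(c,\hat p)-f(c_*,p_*)
+h\int_0^yG-yh\zeta'-(v-w)\partial_y\varphi_1 .
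\]
By \eqref{scale}, the result is the system \eqref{lin} for $V$, with the source
$H(\varphi_2)+{\mathcal R}$, where
\[
{\mathcal R}=\Big(f_2+h\int_0^yg_2-(v-w)\partial_y\varphi_1,\ \int_0^1g_2\Big).
\]
By \eqref{vw} and \eqref{phi1} we have
$|(v-w)\partial_y\varphi_1|\le C\bar ne^{-\delta t}m\,y(1-y)^{-\theta}$. The terms
$f_2$ and $h\int_0^yg_2$ obey the same bound. This proves the first assertion.

Next, by \eqref{theta},
\begin{equation}\label{Hb}
\|H(\phi)\|_{X\times{\mathbb R}}\le C\sup_{0<y\le1}\frac1y\int_0^y|\phi|\le C[\phi].
\end{equation}
Since $\lambda<b_c<d_c+\theta b_c$, we have $d''=d_s$ if $d_s\le\lambda$, and
$d''>\lambda$ otherwise. In either case $e^{-\lambda t}$, $e^{-d''t}$ and their
convolution are at most $CE_1(t)$. Hence \eqref{V}, \eqref{phi2} and Lemma 6.3
give
\[
m(t)\le Cm(0)E_1(t)+C\int_0^te^{-\lambda(t-\tau)}e^{-\delta\tau}m(\tau)\,d\tau .
\]
As $e^{-\lambda(t-\tau)}E_1(\tau)\le E_1(t)$, Gronwall's lemma applied to $m/E_1$
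yields \eqref{m}. $\quad\Box$
\medskip

{\em Proof of assertion $(1)$}:\ \ We apply Lemma 5.2 with $\hat p=p$. Let
$0<\eps<1$. We use the first bound for $|v-w|$ in \eqref{vw} where $1-y<\eps$,
and the second one elsewhere. This gives
\[
|S|\le C_\eps ym+C\eps^{\gamma/2}y(1-y)^{\gamma/2}n .
\]
By Lemma 5.1 and \eqref{m} we obtain
\begin{align*}
\|\varphi(\cdot,t)\|_\infty\le{}&Cn(0)e^{-dt}+C_\eps n(0)\int_0^te^{-d'(t-\tau)}E_1(\tau)\,d\tau\\
&+C\eps^{\gamma/2}\sup_{\tau\le t}e^{-d(t-\tau)}n(\tau).
\end{align*}
If $d_c>\mu_1$, then $d'>\mu_1$ and the integral is $O(E_1)$. If $d_c=\mu_1$ it is
$O((1+t)E_1)$, and if $d_c<\mu_1$ it is $O(e^{-d_ct})$. So it is $O(E)$ in every
case. We also have $E_1\le CE$ and $e^{-d(t-\tau)}E(\tau)\le E(t)$. Therefore
\[
\sup_{\tau\le t}\frac{n(\tau)}{E(\tau)}\le C_\eps n(0)
+C\eps^{\gamma/2}\sup_{\tau\le t}\frac{n(\tau)}{E(\tau)} .
\]
Fixing a small $\eps$, we get $n(t)\le Cn(0)E(t)$. If $p_0\in C^1(0,1)$, then
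\eqref{leq}, \eqref{P1} and \eqref{transit} give, for $l=w\varphi_y$,
\[
\|l(\cdot,t)\|_\infty\le Ce^{-dt}\|l(\cdot,0)\|_\infty
+C\sup_{\tau\le t}e^{-d(t-\tau)}n(\tau)\le CN_1(0)E(t).\quad\Box
\]

{\em Proof of assertion $(2)$}:\ \ Since $R=R_*e^{\zeta/3}$, it suffices to study
$\zeta/E_1$. By (1) we have $\bar n\le Cn(0)$, so that
\[
\|{\mathcal R}(t)\|\le Cn(0)^2e^{-\delta t}E_1(t).
\]

Suppose first that $\lambda<d_s$. By \eqref{V}, Lemma 6.3 and dominated
convergence,
\[
\lim_{t\to\infty}e^{\lambda t}\zeta(t)=\Lambda(V(0))
+\int_0^\infty e^{\lambda\tau}\Lambda\big(H(\varphi_2)+{\mathcal R}\big)\,d\tau .
\]
For the data $p_0=p_*$, $\zeta(0)=\eps$ we have $\varphi_2=0$. The limit is then
$\eps\Lambda(yh,1)+O(\eps^2)$, which is positive for small $\eps>0$.

Suppose next that $d_s\le\lambda$. Then $V(0)$ and ${\mathcal R}$ contribute
$o(E_1)$ to \eqref{V}. We have $[\chi]<\infty$, and \eqref{phi2}, \eqref{philim}
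and \eqref{Hb} show that
\[
e^{d_st}H(\varphi_2(\cdot,t))\to A_0\varphi(0,0)H(\chi)\quad\mbox{in }X\times{\mathbb R}.
\]
Let $\zeta_\chi(t)$ be the second component of $\bU(t)H(\chi)$. By \eqref{V} and
Lemma 6.3,
\[
\lim_{t\to\infty}\frac{\zeta(t)}{E_1(t)}=A_0\varphi(0,0)\times
\begin{cases}\int_0^\infty e^{d_s\tau}\zeta_\chi(\tau)\,d\tau&\mbox{if }d_s<\lambda,\\
\Lambda(H(\chi))&\mbox{if }d_s=\lambda .\end{cases}
\]
The last factor is positive by Lemma 6.3. Hence $A<0$ whenever $p_0<1$ at the
surface, for instance for $p_0=(1-\eps)p_*$ and $R_0=R_*$. $\quad\Box$
\medskip

{\em Proof of assertion $(3)$}:\ \ If $d_c>\mu_1$, then $E=E_1$, and any solution
with $A\ne0$ has the required property. In the other cases we look at the center.
On the characteristic $y=1$, \eqref{phieq} gives
\begin{equation}\label{center}
\frac{\varphi(1,t)}{\Pi(t,0)}=\varphi(1,0)+\int_0^t\frac{S(1,\tau)}{\Pi(\tau,0)}\,d\tau,
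\qquad\Pi(t,0)\asymp e^{-d_ct}.
\end{equation}
Here $S(1,t)=f(c(1,z),p_c)-f(c_c,p_c)$. Thus $|S(1,t)|\le C|\zeta(t)|$, and
\[
S(1,t)=[f_c^*(1)c_z(1)+o(1)]\zeta(t),\qquad f_c^*(1)c_z(1)<0 .
\]

Let $d_c=\mu_1$, and take a solution with $A\ne0$. For large $\tau$ the integrand
in \eqref{center} has a fixed sign, and its modulus is at least a positive
multiple of $e^{d_c\tau}E_1(\tau)=(1+\tau)^{j-1}$. Hence
$\liminf|\varphi(1,t)|/E(t)>0$.

Let $d_c<\mu_1$, so that $E=e^{-d_ct}$. Take $R_0=R_*$ and $p_0=(1-\eps y^N)p_*$.
By \eqref{m}, the modulus of the integral in \eqref{center} is at most
\[
Cm(0)\le C\eps\max_{0\le y\le1}y^N(1-y)^\theta .
\]
We fix $N$ so large that this is at most $\eps p_c/2$. Since
$\varphi(1,0)=-\eps p_c$, we get $|\varphi(1,t)|\ge C^{-1}\eps e^{-d_ct}$ for all
$t$. Finally, $N_1(0)\to0$ as $\eps\to0$. Theorem 1.1 is proved. $\quad\Box$
\medskip

We close with two examples with the linear rates \eqref{linear}.
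\medskip

{\bf Example 7.2}\ \ {\em If $k_P=k_Q>k_B+2k_D$, then $\mu_*=\lambda$ and $j=0$.}
Indeed, $\lambda<b_c<k_D$, while $d_s>k_D$ and
$d_c\ge K_N(c_c)-K_M(c_c)\ge k_P-k_B-k_D>k_D$.
\medskip

{\bf Example 7.3}\ \ {\em Let $F(c)=c$, $k_D=k_Q=1$ and $k_B=k_P=k$. For large $k$
we have $\mu_*=d_c<\lambda$.} In the following verification $R=R_*$, and the
constants do not depend on $k$. We have
\[
c_*=\frac{\sinh R\rho}{\rho\sinh R}\ge e^{-Ry},\qquad|c_*'|\le\frac R{3\rho^2},\qquad
|c_z|=\frac{c_*}3(R\coth R-R\rho\coth R\rho).
\]
Let $y\le y_1:=\min\{1/2,1/R\}$. Then $c_*\ge1/e$. For large $k$, the inequality
$f(c_*,p_*)\le0$ forces $p_*\ge\frac12$, and so $w'\ge k/6$. Since $w'\ge-1$ on
$[0,1]$ and $w(1)=0$, we get $y_1\le6/k$. Thus $y_1=1/R$ and $R\ge k/6$.

On $(0,1/R]$ we now have $|c_z|\ge C^{-1}Ry$, $|c_*'|\le CR$, $1\le f_c^*\le2k$,
$g_c^*\ge1$ and $a=-2K_Mp_*<0$. By \eqref{heq}, $wh\le CkRy$, whence $h\le CR$ and
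$B_0/(yh)\ge C^{-1}$ on this interval. Both $\kappa_0$ and, for $y\ge1/R$, the
quotient $B_0/(yh)$ are at least $\int_0^{1/R}g_c^*|c_z|\ge(CR)^{-1}$. So
$\lambda\ge(CR)^{-1}$ by \eqref{lower}. On the other hand $K_M=K_N$, and
therefore
\[
d_c^2=4K_M(c_c)K_P(c_c)\le4k^2c_c\le\frac{144R^3}{\sinh R}.
\]
Hence $d_c<\lambda$ for large $k$, and $\lambda<d_s$ by Lemma 6.2.

\end{document}
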